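# Spin Models with Primitive Nomura Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spin model whose Nomura algebra is primitive is a Potts model, or one of Jaeger's models on a strongly regular graph, or a multiple of a complex Hadamard matrix. In the last case its knot invariant is determined by the Seifert form, unless perhaps the matrix is equivalent to one whose entries are fourth or sixth roots of unity.

## 1 Introduction

Let $W$ be a complex matrix with no zero entries, with rows and columns indexed by a set $\Omega$ of size $n\ge2$. Write $W^{(-)}$ for its entrywise inverse and $\circ$ for the entrywise product. We call $W$ *type II* if $WW^{(-)T}=nI$, and *flat* if its entries have equal absolute values. Let $Y_{a,b}$ be the vector with $x$-entry $W_{x,a}/W_{x,b}$. The matrices having every $Y_{a,b}$ as an eigenvector form the *Nomura algebra* $\mathcal N_W$. If $W$ is type II, this is the Bose–Mesner algebra of an association scheme [16]. If also $W\in\mathcal N_W$, then $W$ is a *spin model*, and it yields a knot invariant by a construction of Jones [17].

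Spin models were introduced in the hope of finding new invariants, but the list of examples has stayed short (see [14]). Chan and Godsil [3] searched more widely, for type-II matrices with $\dim\mathcal N_W>2$ that are not Kronecker products, and remarked on their unexplained scarcity.

A Bose–Mesner algebra is *primitive* if $I$ and $J$ are the only matrices of equivalence relations in it. Hosoya and Suzuki [13] showed that a type-II matrix with imprimitive Nomura algebra is a generalized tensor product of smaller ones, so the primitive case is the basic one. Earlier classification results assume that the order is small [1], that the scheme has two classes [15], or that it comes from a distance-regular graph [5, 24]. We assume only primitivity.

**1.1 Theorem.** *If $W$ is a symmetric spin model and $\mathcal N_W$ is primitive, then one of the following holds.*

*(a) $W$ is a Potts model, that is, a linear combination of $I$ and $J$.*

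*(b) $\mathcal N_W$ is the Bose–Mesner algebra of a strongly regular graph.*

*(c) $W$ is flat, and its invariant takes the same value on any two knots with a common Seifert matrix.*

*(d) $W$ is flat, and after scaling its rows and columns its entries are all fourth roots of unity or all sixth roots of unity.*

Lemma 2.1 shows that nothing is lost by assuming symmetry. In (a) the invariant is an evaluation of the Jones polynomial, and in (b) it is an evaluation of the Kauffman polynomial, by Jaeger [15]. So, outside (d), a primitive spin model cannot distinguish two knots with the same Kauffman polynomial and Seifert form. We know of no model in (d) that is not also in (c), but we have not ruled such models out.

We first show that $W$ is flat or real. Flat models are handled by comparing $W$ with its Galois conjugates. A real model that is not flat comes from a representation of a quantum group, as Kuperberg [19] found for the Higman–Sims model. The commutativity of the entrywise product then excludes most representations, and integrality excludes the others that give three or more classes.

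## 2 Primitive Nomura Algebras

Write $\mathcal N=\mathcal N_W$, and define $\Theta=\Theta_W$ on $\mathcal N$ by $MY_{a,b}=\Theta(M)_{a,b}Y_{a,b}$. We use the following facts from [3, 16].

- We have $\Theta(MM')=\Theta(M)\circ\Theta(M')$.
- If $W$ is symmetric, then $\Theta$ maps $\mathcal N$ to itself and $\Theta^2(M)=nM^T$.
- If $W$ is real, then every matrix in $\mathcal N$ is symmetric.

As $\mathcal N$ has a basis of 01-matrices, it is stable under every automorphism of $\mathbb C$.

**2.1 Lemma.** *A spin model with primitive Nomura algebra is diagonally similar to a symmetric spin model with the same Nomura algebra.*

*Proof.* Since $W^T\in\mathcal N$,
$$\sum_x \frac{W_{x,c}W_{x,a}}{W_{x,b}}=\Theta(W^T)_{a,b}\frac{W_{c,a}}{W_{c,b}}.$$
The diagonal and the column sums of $W$ are constant. Taking $c=b$ therefore gives $\Theta(W^T)_{a,b}=D/W_{b,a}$ for some constant $D\neq0$. The left side is symmetric in $a$ and $c$, so the matrix $\rho=W\circ W^{(-)T}\in\mathcal N$ satisfies $\rho_{c,a}=\rho_{c,b}\rho_{b,a}$. Hence $\rho_{a,b}=1$ defines an equivalence relation in $\mathcal N$.

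If this relation is universal, $W$ is symmetric. Otherwise it is equality, and every class has valency one. By primitivity $\mathcal N$ then consists of the circulants of some odd prime order, and $\rho_{a,b}=\psi(a-b)^2$ for a character $\psi$. The matrix with entries $W_{a,b}/\psi(a-b)$ is the one required. ∎

From now on spin models are symmetric. The proof gives $\Theta(W)=DW^{(-)}$, and we scale $W$ so that $D^2=n$. If $W$ is flat, its entries then have absolute value one.

Let $\mathcal N^s$ be the algebra of symmetric matrices in $\mathcal N$. It is stable under $\Theta$. Since real symmetric matrices have real eigenvalues, $\Theta$ commutes with complex conjugation on $\mathcal N^s$.

**2.2 Lemma.** *Let $V$ and $W$ be spin models with the same primitive Nomura algebra. If $\Theta_V=\Theta_W$ on $\mathcal N^s$, then $V$ is a multiple of $W$ or of $W^{(-)}$.*

*Proof.* Fix $u\in\Omega$, and let $\Delta(M)$ be the diagonal matrix formed from the $u$-column of $M$. The columns of $\Delta(W)^{-1}W$ are the vectors $Y_{a,u}$, and so
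$$M\,\Delta(W)^{-1}W=\Delta(W)^{-1}W\,\Delta(\Theta(M)).$$
Put $S=W/D$ and $T=\Delta(W)^{-1}$, and define $S'$ and $T'$ from $V$ in the same way. This identity, its transpose and its analogue for $V$ give
$$STS=TST,\qquad S'TS=TST',\qquad STS'=T'ST,\qquad ST'S'=T'S'T.$$
Consequently
$$ST'\cdot S'S=T'S'TS=T'T\cdot ST',\qquad ST\cdot S'S=T'STS=T'T\cdot ST.$$
Thus $T^{-1}T'$ commutes with $VW$, for each $u$. It follows that rows $a$ and $b$ of $L=W\circ V^{(-)}$ are equal whenever $(VW)_{a,b}\ne0$.

Equality of rows of $L$ can be read from $LL^*$, so it is an equivalence relation in $\mathcal N$. If it is universal, the symmetric matrix $L$ is constant. If it is equality, then $VW$ is diagonal, and hence scalar. ∎

Taking $V=\overline W$, we obtain the following.

**2.3 Corollary.** *A spin model with primitive Nomura algebra is flat or is a multiple of a real matrix.* ∎

## 3 Diagrams

We attach a tensor category to $W$. The construction is a version of the spin planar algebra of Jones [18]. For $M\in\mathcal N^s$ put $\widehat M=\Theta(M)/D$. This is an involution, and $\widehat W=W^{(-)}$.

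A *diagram* is a tangle projection in a rectangle, with its endpoints on the top and bottom, where each double point carries a label $M\in\mathcal N^s$ and a marked pair of opposite corners. Colour the regions black and white in either of the two proper ways. A *state* assigns an element of $\Omega$ to each black region. A double point whose black corners receive $a$ and $b$ has weight $M_{a,b}$ if these are its marked corners, and $\widehat M_{a,b}$ otherwise. For a diagram $f$, set
$$\langle f\rangle=D^{-\chi}\sum_{\text{states}}\ \prod\text{weights},$$
where $\chi$ is the sum of the Euler characteristics of the black regions. We hold the values on the black boundary arcs fixed, so $\langle f\rangle$ is a function of these values.

A *crossing* is a double point labelled $W$, with the marking recording which strand is on top. The invariant of a knot is the value of a diagram of it, normalised by the writhe.

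The type-II condition gives invariance under the second Reidemeister move. The identity
$$D^{-1}\sum_x M_{c,x}\frac{W_{x,a}}{W_{x,b}}=\widehat M_{a,b}\frac{W_{c,a}}{W_{c,b}}$$
says that a strand may be moved over or under any double point. A small circle contributes a factor $D$ in either colouring. By sliding such a circle over a closed diagram on the sphere, we see that the value of the diagram does not depend on the colouring.

Let $f^\dagger$ be obtained by reflecting $f$ in a horizontal line and conjugating its labels. If $f$ and $g$ have the same $2m$ endpoints, the closed diagram made from $f$ and $g^\dagger$ has value $D^m\sum\langle f\rangle\overline{\langle g\rangle}$, the sum being over boundary values. Hence a linear combination of diagrams vanishes for one colouring exactly when it vanishes for the other.

Factor out these combinations, and adjoin direct sums and summands. If $f$ has $k$ lower and $l$ upper endpoints, put $f^*=(\operatorname{sgn}D)^{(l-k)/2}f^\dagger$. By the last paragraph, the normalised trace of $f^*f$ is positive when $f\neq0$. We obtain a rigid $C^*$-tensor category $\mathcal C$ with simple unit, generated by the self-dual object $X$ corresponding to one strand.

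The crossings define a braiding $c$ on $\mathcal C$. If $W$ is flat then $c$ is unitary. If $W$ is real then $c$ is *self-adjoint*, meaning that $c_{U,V}^*=c_{V,U}$. We write $c^2_{U,V}$ for $c_{V,U}c_{U,V}$.

Put $A=X\otimes X$, and let $\mathcal C^{\rm ev}$ be the subcategory generated by $A$. For a diagram $f:A^{\otimes k}\to A^{\otimes l}$, colour the left side white and set $F(f)=D^l\langle f\rangle$. This defines a faithful tensor functor from $\mathcal C^{\rm ev}$ to vector spaces, with $F(A)=\mathbb C^\Omega$. For an endomorphism $f$, the trace of $F(f)$ is the value of the closure of $f$.

If $f\in\operatorname{End}(A)$, moving a strand over and under $f$ shows that $Y_{a,b}$ and $Y_{b,a}$ are eigenvectors of $F(f)$ with the same eigenvalue. So $F$ identifies $\operatorname{End}(A)$ with $\mathcal N^s$, and rotation through a quarter turn becomes $M\mapsto\widehat M$. Since $\mathcal N^s$ is commutative, $A$ is a sum of distinct simple objects $U_0=\mathbf 1,U_1,\dots,U_r$, and $X$ is simple.

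Let $E_j$ be the projection onto $F(U_j)$. The Schur idempotents of $\mathcal N^s$ are the matrices $A_j=\Theta(E_j)$, and $\Theta(A_j)=nE_j$. Hence $A_j$ has valency $\dim F(U_j)$. Write
$$W=\sum_j w_jA_j.$$
We choose the sign of the crossing so that $c_{X,X}$ acts on $U_j$ as $w_j$. The entries of $nF(c_{A,A})$ are the *cross ratios*
$$\frac{W_{a,b}W_{a',b'}}{W_{a,b'}W_{a',b}}.$$

Capping the two middle strands gives a multiplication $A\otimes A\to A$, which $F$ sends to the entrywise product on $\mathbb C^\Omega$.

**3.1 Lemma.** *If $\mathcal N$ is primitive, a subobject of $A$ that contains $\mathbf 1$ and is closed under multiplication is $\mathbf 1$ or $A$.*

*Proof.* Its image under $F$ consists of the functions constant on the cells of a partition. The orthogonal projection onto this space lies in $\mathcal N$, and its support is the corresponding equivalence relation. ∎

We assume from here on that $\mathcal N$ is primitive.

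## 4 Flat Spin Models

In this section $W$ is flat. An object $T$ of $\mathcal C^{\rm ev}$ is *transparent* if $c^2_{T,A}=1$. Tensor subcategories are understood to be full and closed under summands and duals.

**4.1 Lemma.** *Every object in a proper tensor subcategory $\mathcal D$ of $\mathcal C^{\rm ev}$ is transparent.*

*Proof.* By Lemma 3.1, the largest subobject of $A$ in $\mathcal D$ is $\mathbf 1$. So if $U\in\mathcal D$ is simple, then
$$\operatorname{End}(U\otimes X)\cong\operatorname{Hom}(U^*\otimes U,A)$$
has dimension one, and $c^2_{U,X}$ is scalar. Therefore $c^2_{U,A}$ is scalar. The scalar is $1$ because $A$ contains $\mathbf 1$. ∎

The next proof adapts the idea that subcategories with small intersection nearly centralize each other (compare [9, Section 3]).

**4.2 Lemma.** *Either Theorem 1.1(c) holds, or each automorphism of $\mathbb C$ fixes all cross ratios of $W$ or inverts them all.*

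*Proof.* Suppose the automorphism $\gamma$ does neither. The matrix $\gamma(W)$ is a spin model with the same Nomura algebra. Its diagrams span the same spaces of matrices under $F$, since the weights of double points range over $\mathcal N^s$ in both cases. Thus $\gamma(W)$ gives a second braiding $c'$ on $\mathcal C^{\rm ev}$. By assumption, neither $c'$ nor its reverse is equal to $c$.

Let $b$ be $c'$ or its reverse. The objects $T$ with $b_{T,-}=c_{T,-}$ form a proper tensor subcategory, so they are transparent. In the Drinfeld centre, the two double braidings of $(U,c)$ with $(V,b)$ are morphisms. Bending strands turns each of them into a morphism between an object with half-braiding $c$ and one with half-braiding $b$. On its image $T$ the two half-braidings agree, so $T$ is transparent.

It follows that both factors in
$$c^2_{A,A}=\bigl(c_{A,A}c'_{A,A}\bigr)\bigl((c'_{A,A})^{-1}c_{A,A}\bigr)$$
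have the form $(1\otimes g)(f\otimes1)$, where $f:A\to A\otimes T$ and $g:T\otimes A\to A$ for some transparent $T$. Now $c^2_{T\otimes A,A}=1\otimes c^2_{A,A}$, so naturality shows that $c^2_{A,A}\otimes1$ commutes with $1\otimes c^2_{A,A}$.

Hence the pure braid group on three strands acts on $A^{\otimes3}$ through an abelian quotient. A doubled-delta move inserts into a knot the antiparallel double of a braid in its commutator subgroup. It therefore changes neither the value of the diagram nor its writhe. Naik and Stanford [22, Theorem A] proved that two knots with a common Seifert matrix are related by such moves. ∎

**4.3 Lemma.** *Either Theorem 1.1(c) holds, or each ratio $w_j/w_0$ is a root of unity.*

*Proof.* If $c^2_{U_j,X}=1$ for some $j\neq0$, then $A$ is transparent by Lemma 3.1, and (c) follows as above. So assume there is no such $j$. We use normalised traces, with associated norm $\|\cdot\|_2$. For simple objects $U$ and $V$, let $\varphi_U(V)$ be the trace of $c^2_{U,V}$.

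We begin with a commutator estimate, like the one in the proof of Jordan's theorem on finite linear groups. Let $U\in\mathcal C^{\rm ev}$ be simple, and write $c^2_{U,X}=\varphi_U(X)+h$. On $U\otimes X\otimes X$ put
$$\sigma=1\otimes c_{X,X},\qquad m_1=c^2_{U,X}\otimes1,\qquad m_2=\sigma m_1\sigma^{-1}.$$
Since $m_1m_2=c^2_{U,A}$ commutes with $\sigma$, we have $\sigma^2m_1\sigma^{-2}=m_2^{-1}m_1m_2$. Each non-zero projection in $\operatorname{End}(U\otimes X)$ has trace at least $1/n$, by Frobenius reciprocity. Therefore
$$\|[\sigma^2,h\otimes1]\|_2=\|[m_1,m_2]\|_2\le2\sqrt n\,\|h\|_2^2.\tag{1}$$

Fix maps $g_j:U_j\otimes X\to X$ by bending the inclusions $U_j\to A$. As $h$ has trace zero, there are maps $f_j:U\to U\otimes U_j$ such that
$$h=\sum_{j\neq0}(1\otimes g_j)(f_j\otimes1),\qquad [\sigma^2,h\otimes1]=\sum_{j\ne0}(1\otimes g_j')(f_j\otimes1\otimes1),$$
where
$$g'_j=(g_j\otimes1)(1\otimes c_{X,X})\bigl((c^2_{U_j,X}-1)\otimes1\bigr)(1\otimes c_{X,X}).$$
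Up to bending and braiding, $g_j'$ is $c^2_{U_j,X}-1$ followed by an inclusion, so $g'_j\ne0$. Closing the $U$-strand of $f_if_j^*$ gives a morphism $U_j\to U_i$. By Schur's lemma, the terms of each sum are orthogonal, and the ratio of the norms of the two $j$-th terms depends only on $j$.

With (1), this gives a constant $\delta>0$, independent of $U$, such that $h=0$ or $\|h\|_2\ge\delta$. If $h=0$ then $U$ is transparent, as in Lemma 4.1. Since $|\varphi_U(X)|^2+\|h\|_2^2=1$, there is a constant $\epsilon<1$ such that $|\varphi_U(X)|\le\epsilon$ unless $U$ is transparent.

Call two simple objects $U,U'$ of $\mathcal C^{\rm ev}$ equivalent if $U\otimes U'^*$ has a non-zero transparent summand. Let $\mu_k(V)$ be the trace of the projection onto the $V$-isotypic part of $X^{\otimes k}$. Compute the trace of the double braiding of $U\otimes U'^*$ with $X^{\otimes k}$ by decomposing first one object and then the other. For inequivalent $U$ and $U'$ we find
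$$\Bigl|\sum_V\mu_k(V)\varphi_U(V)\overline{\varphi_{U'}(V)}\Bigr|\le\epsilon^k.$$
For $U=U'$ the sum is at least $\mu_k(\mathbf 1)$.

Longo and Roberts [20, Theorem 5.31] proved that a singly generated rigid $C^*$-tensor category with unitary braiding is amenable. Here this says that $\mu_k(\mathbf 1)^{1/k}\to1$ for even $k$. Choose $k$ with $\mu_k(\mathbf 1)>2\epsilon^k$. Then inequivalent objects give uniformly separated vectors in the unit ball of the finite-dimensional space $L^2(\mu_k)$, so there are only finitely many equivalence classes. A transparent simple object has twist $\pm1$. Hence the twists $\theta_U$ of the simple objects of $\mathcal C^{\rm ev}$ take only finitely many values.

We finish with Vafa's argument [25]. On $\operatorname{Hom}(U,U\otimes U\otimes U^*)$, of dimension $d\ge1$ say, the full twist is a product of three double braidings. Taking determinants expresses $\theta_U^{4d}$ as a product of $3d$ twists. If $v$ is a homomorphism to $\mathbb R$ from the group generated by the twists, then
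$$4\max_U|v(\theta_U)|\le3\max_U|v(\theta_U)|,$$
so $v=0$. The group is therefore finite. As $\theta_{U_j}=(w_j/w_0)^2$, the lemma follows. ∎

**4.4 Corollary.** *If $W$ is flat, then (c) or (d) of Theorem 1.1 holds.*

*Proof.* If (c) fails, the cross ratios are roots of unity lying in one field of degree at most two. When we scale $W$ so that one row and one column consist of ones, its entries are cross ratios. ∎

## 5 Self-Adjoint Braidings

To treat real models we need to recognise $\mathcal C$. Let $a$ and $b$ be skew-Hermitian matrices. The equation
$$\phi'=\Bigl(\frac a x+\frac b{x-1}\Bigr)\phi\tag{2}$$
has unique solutions on $(0,1)$ with $\phi_0\sim x^a$ at $0$ and $\phi_1\sim(1-x)^b$ at $1$. Drinfeld's associator [8] is the unitary matrix $\Phi(a,b)=\phi_1^{-1}\phi_0$.

Suppose $G$ is a compact Lie group and $t$ is a real invariant symmetric 2-tensor on its Lie algebra. The *Drinfeld category* of $(G,t)$ consists of the finite-dimensional representations of $G$, with associator $\Phi(t_{12}/\pi i,t_{23}/\pi i)$ and braiding $\Sigma e^t$. Here $\Sigma$ is the usual symmetry, possibly modified by the sign rule for a central involution. We will show that $\mathcal C$ has this form.

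**5.1 Lemma.** *For skew-Hermitian $a$ and $b$, at most one unitary $\alpha$ satisfies $\alpha\,\Phi(a,\alpha^{-1}b\alpha)=1$.*

*Proof.* Take the solution $\phi_0$ of (2) for the pair $(a,\alpha^{-1}b\alpha)$. It equals $h_0(x)x^a$ near $0$ and $h_1(x)(1-x)^b$ near $1$, where $h_0$ and $h_1$ are holomorphic, $h_0(0)=1$ and $h_1(1)=\alpha^{-1}$. If $\tilde\alpha$ is a second choice, then $\tilde\phi_0\phi_0^{-1}$ is entire. It is bounded because the residues at infinity are skew-Hermitian. So it is constant, and its values at $0$ and $1$ give $\tilde\alpha=\alpha$. ∎

Now assume $c$ is self-adjoint. Fix objects $V_1,\dots,V_k$ and a simple object $Z$. The braiding defines a local system $\mathcal H$ on the space of $k$ distinct points of $\mathbb C$. On the real chamber $z_{\pi1}<\dots<z_{\pi k}$ its fibre is the Hilbert space
$$H_\pi=\operatorname{Hom}(Z,V_{\pi1}\otimes\dots\otimes V_{\pi k}),$$
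and an anticlockwise exchange of adjacent points acts by $c$. Self-adjointness means that complex conjugate paths between chambers act by operators $P$ and $(P^*)^{-1}$. In particular, a full twist of consecutive points is positive definite.

The first step in the next proof is the vanishing lemma for Riemann–Hilbert problems [26]. Boalch [2] used monodromy in a related way to pass between Lie algebras and Poisson Lie groups.

**5.2 Lemma.** *For $k\le4$ there is a holomorphic trivialisation $f(z):\mathcal H_z\to H$, unitary on the chamber $z_1<\dots<z_k$, in which the flat sections are the solutions of*
$$dv=\sum_{i<j}a_{ij}\,d\log(z_i-z_j)\,v\tag{3}$$
*for constant skew-Hermitian operators $a_{ij}$.*

*Proof.* We may split $\mathcal H$ by the eigenvalues of the central full twist, and so assume that it acts as a scalar $e^{2\pi i\kappa}$ with $\kappa$ imaginary. After removing a factor $(z_k-z_1)^\kappa$, it suffices to work on the slice $z_1=0$, $z_k=1$. The case $k=2$ is then trivial.

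First let one point $z$ vary while the others are fixed and real. A section is a pair of holomorphic functions $u_\pm$ on the two half-planes. On the $j$-th real interval they satisfy $u_-=G_ju_+$, where $G_j=P_j^*P_j$ and $P_j$ is transport to that interval through the upper half-plane. Each local monodromy is a quotient of two positive definite matrices, so it is diagonalisable with positive eigenvalues.

Let $E$ be the Deligne extension [6] to $\mathbb P^1$ whose residues have imaginary eigenvalues. Its sections are the pairs $u_\pm$ that are bounded near the punctures. Its degree is both imaginary and an integer, and so is zero.

For global sections $u$ and $v$, the functions $u_-(\bar z)^*v_+(z)$ and $u_+(\bar z)^*v_-(z)$ patch to a bounded holomorphic function. Hence the inner product $u_+^*G_jv_+$ is constant along the real line. In particular, a section that vanishes at one real point is zero. A bundle of degree zero on $\mathbb P^1$ with this property is trivial.

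This trivialises $E$ when $k=3$. For $k=4$ the slice has coordinates $(x,y)=(z_2,z_3)$. Compactify it to the surface $S$ obtained by blowing up $(0,0)$, $(1,1)$ and $(\infty,\infty)$ in $\mathbb P^1\times\mathbb P^1$. The boundary consists of ten curves $B_i$ with normal crossings. The monodromy about each is conjugate to a positive multiple of a full twist on two or three points. So there is again a Deligne extension $E$ whose residues $R_i$ are diagonalisable with imaginary eigenvalues.

By the previous step, $E$ is trivial on the curves $x=s$ and $y=s$ for $0<s<1$. It is therefore trivial on all but finitely many curves in each of these two pencils.

The Atiyah class of $E$ is minus the image of $(R_i)$ under the connecting map of the residue sequence [11, Appendix B]. Take its trace, and the trace of its product with the Atiyah class. This gives
$$c_1(E)=-\sum_i\operatorname{tr}(R_i)[B_i],\qquad 2\operatorname{ch}_2(E)=-\sum_{i,\nu}\nu\deg E_{i,\nu},$$
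where $E_{i,\nu}$ is the $\nu$-eigenbundle of $R_i$ on $B_i$. The left sides are real and the right sides imaginary, so both vanish.

By Riemann–Roch, $\chi(E)=\operatorname{rk}E$. Also $H^2(E)=0$ by Serre duality, since $E^*\otimes K_S$ is a sum of copies of $\mathcal O(-2)$ on a general curve of either pencil. Hence $\dim H^0(E)\ge\operatorname{rk}E$.

A section vanishing at a general point vanishes on the curve of the first pencil through that point. It then vanishes on the general curve of the second pencil, and so everywhere. Thus $H^0(E)\otimes\mathcal O\to E$ is generically an isomorphism. Its determinant has no zeros because $c_1(E)=0$, and so $E$ is trivial.

For both $k=3$ and $k=4$, inner products of global sections are constant along coordinate lines in the chamber. We may therefore take the trivialisation to be unitary there. The global logarithmic 1-forms are spanned by the forms $d\log(z_i-z_j)$, which gives (3). Unitarity makes the $a_{ij}$ skew-Hermitian. ∎

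**5.3 Lemma.** *If $W$ is real, then $\mathcal C$ is equivalent, as a braided category, to a Drinfeld category.*

*Proof.* Write the polar decomposition of $c_{U,V}$ as $s_{U,V}e^{\pi i\tau_{U,V}}$, with $\tau$ skew-Hermitian. Then $s$ and $\tau$ are natural, and $s_{V,U}s_{U,V}=1$.

We use Drinfeld's asymptotic solutions of (3), as in [8]. For disjoint sets $J$ and $K$ of indices, put $a_{J,K}=\sum_{j\in J,\,l\in K}a_{jl}$. Let $p$ be an ordering $\pi$ together with a complete bracketing. There is a fundamental solution $g_p$, unitary on the chamber of $\pi$, which in the zone of $p$ is asymptotic to $\prod\ell_{JK}^{\,a_{J,K}}$. The product is over the brackets $(JK)$ of $p$, and $\ell_{JK}$ is the width of the cluster $J\cup K$.

On this chamber $f=g_pf_p$, for a constant map $f_p:H_\pi\to H$. Compare the monodromies obtained by rotating the clusters $J\cup K$, $J$ and $K$. Since logarithms with imaginary spectrum are unique, we get
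$$a_{J,K}f_p=f_p\tau_{J,K}\tag{4}$$
for each bracket of $p$.

Suppose $p'$ comes from $p$ by exchanging the two halves of a bracket. Then $g_p$ continues to $g_{p'}e^{\pi ia_{J,K}}$, and (4) gives $f_{p'}^{-1}f_p=s_{J,K}$.

Suppose instead that $p'$ comes from replacing $(JK)L$ by $J(KL)$. Then $f_{p'}=\Phi(a_{J,K},a_{K,L})f_p$. These two rules show that every $f_p$ is unitary. By (4), the map $\alpha=f_{p'}^{-1}f_p$ satisfies
$$\alpha\,\Phi(\tau_{J,K},\alpha^{-1}\tau_{K,L}\alpha)=1.\tag{5}$$

The case $k=3$, as $Z$ varies, thus defines a unitary $\alpha\in\operatorname{End}(V_1\otimes V_2\otimes V_3)$. By Lemma 5.1 it commutes with every unitary that commutes with $\tau\otimes1$ and $1\otimes\tau$. Applying this to direct sums shows that $\alpha$ is natural. It is the identity if some $V_i$ is $\mathbf 1$.

Lemma 5.1 also shows that each rebracketing map for $k=4$ is the corresponding instance of $\alpha$. Around a closed sequence of moves, the product of the maps $f_{p'}^{-1}f_p$ is the identity. Hence $\alpha$ and $s$ satisfy the pentagon and hexagon identities, and $(\mathcal C,\otimes,\alpha,s)$ is a symmetric $C^*$-tensor category. In it, (4) gives $\tau_{12,3}=\tau_{1,3}+\tau_{2,3}$.

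Etingof and Penneys [12, Theorem 1.1] proved that a simple object $V$ of a braided category has a dual provided that $\mathbf 1$ is a summand of some $V'\otimes V$ and $\dim\operatorname{End}(V^{\otimes m})<m!$ for some $m$. These conditions hold in $\mathcal C$ and do not involve the associator, so the new category is rigid.

By the Doplicher–Roberts theorem [7, 21], a rigid symmetric $C^*$-tensor category with simple unit is the representation category of a compact group $G$, with symmetry $\Sigma$ as above. Here $G$ is a Lie group, since $X$ is faithful. The natural endomorphism $t=\pi i\tau$ is self-adjoint, symmetric and additive in each variable. It is therefore a real invariant symmetric 2-tensor on the Lie algebra. Finally $c=se^t$, and (5) identifies the original associator with Drinfeld's. ∎

## 6 Real Spin Models

For the rest of the paper $W$ is real and not flat, so $\mathcal N=\mathcal N^s$. We identify $\mathcal C$ with the Drinfeld category of $(G,t)$, and write $\mathfrak g$ for the complexified Lie algebra. As $c$ is not unitary, $t\ne0$.

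On each simple ideal, $t$ is $\log q$ times the canonical tensor of the form for which long roots have squared length two. Here $q>0$ may depend on the ideal. By the Drinfeld–Kohno–Kazhdan–Lusztig theorem (see [23]), the Drinfeld category of such an ideal is equivalent to the category of finite-dimensional type 1 modules of the corresponding quantum group. The module $V_\mu$ with highest weight $\mu$ has quantum dimension
$$\dim_qV_\mu=\operatorname{tr}\bigl(q^{2\rho}\mid V_\mu\bigr)=\prod_{\beta>0}\frac{q^{(\mu+\rho,\beta)}-q^{-(\mu+\rho,\beta)}}{q^{(\rho,\beta)}-q^{-(\rho,\beta)}}.\tag{6}$$

**6.1 Lemma.** *The Lie algebra $\mathfrak g$ is simple and acts irreducibly on $X$.*

*Proof.* Let $\mathfrak h$ be a non-zero $G$-stable ideal. Since $X$ is faithful and self-dual, no non-zero element of $\mathfrak g$ acts on it as a scalar. So the $\mathfrak h$-invariants in $A\cong\operatorname{End}_{\mathbb C}(X)$ form a proper subalgebra, which is $\mathbf 1$ by Lemma 3.1. Thus $\mathfrak h$ is irreducible on $X$, and its centraliser in $\mathfrak g$ is zero.

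It follows that $\mathfrak g$ is a sum of simple ideals $\mathfrak g_1,\dots,\mathfrak g_m$ permuted transitively by $G$, all with the same $q\ne1$. Also $X=X_1\otimes\dots\otimes X_m$, where $X_i$ is a self-dual irreducible $\mathfrak g_i$-module. Put $s=(\dim_qX_i)^2$; then $s>4$.

Let $e_i$ be the projection of $X_i\otimes X_i$ onto its invariants, and set
$$P_j=\sum_{|J|=j}\ \prod_{i\in J}(1-e_i)\prod_{i\notin J}e_i.$$
This idempotent commutes with $G$, so $\Theta(P_j)$ is a 01-matrix in $\mathcal N$. Now $\Theta$ is $D$ times a quarter turn, and so it can be computed factor by factor. On the $i$-th factor it sends $e_i$ to $1$ and $1$ to $se_i$. Therefore
$$\Theta(P_j)=\sum_{|J|=j}\ \prod_{i\in J}(se_i-1).$$

These matrices multiply like the distance matrices of the Hamming graph $H(m,s)$. In particular $s$ is an integer, and $s\ge5$. Egawa [10] showed that $H(m,s)$ is determined by its intersection array when $s\ne4$. Chan and Munemasa [4, Theorem 5.3] showed that if $s\ge3$ and $\mathcal N_W$ contains the adjacency matrix of $H(m,s)$, then $W$ is equivalent to a Kronecker product of $m$ type-II matrices of order $s$. Primitivity now forces $m=1$. ∎

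Thus $X=V_\lambda$ for some $\lambda$, and its cup and cap are unique up to scalars. The left and right closures of one strand both equal $D$, so closing a strand agrees with the quantum trace up to sign. On an even number of strands the sign disappears. Therefore
$$\dim F(U)=\dim_qU\qquad(U\in\mathcal C^{\rm ev}).\tag{7}$$

The next lemma is the main restriction that the spin structure imposes. Suppose $U$ is a $G$-module that is irreducible for $\mathfrak g$, with highest weight $\mu\neq0$. Let $U^{(j)}$ be the unique summand of $U^{\otimes j}$ with highest weight $j\mu$.

**6.2 Lemma.** *The $G$-modules $U$ and $U^{(2)}$ cannot both occur in $A$.*

*Proof.* Suppose they do. Let $f:A\to A\otimes A$ be the projection onto $U^{(2)}$, followed by an embedding of $U^{(2)}$ in $U\otimes U$. Write $f$ as a combination of diagrams, and let $f'$ be its mirror image in a vertical line. The labels are symmetric matrices, so $F(f')=\Pi F(f)$, where $\Pi$ exchanges the factors of $\mathbb C^\Omega\otimes\mathbb C^\Omega$.

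Then $f'$ has the same kernel as $f$, and its image also lies in $U\otimes U$. By Schur's lemma $f'$ is a multiple of $f$. Hence $\Pi$ acts on $F(U^{(2)})$ as $1$ or as $-1$.

For each $i$, the object $U^{(j)}$ lies in $U^{\otimes(i-1)}\otimes U^{(2)}\otimes U^{\otimes(j-i-1)}$. So $F(U^{(j)})$ consists of symmetric tensors or of alternating tensors, and
$$\dim F(U^{(j)})\le(j+1)^n.$$
But $q\ne1$, and by (6) and (7) the left side grows exponentially with $j$. ∎

**6.3 Corollary.** *If $\dim\mathcal N=r+1\ge4$, then $X$ is one of the following, in Bourbaki's notation.*

| Case | $\mathfrak g$ | $X$ | Highest weights in $A$, for $0\le j\le r$ |
|---|---|---|---|
| A | $\mathfrak{sl}_{2r}$ | $V_{\omega_r}$ | $\omega_j+\omega_{2r-j}$ |
| B | $\mathfrak{so}_{2r+1}$ | spin | $\varepsilon_1+\dots+\varepsilon_j$ |
| C | $\mathfrak{sp}_{2r}$ | $V_{\omega_r}$ | $2\omega_j$ |
| D | $\mathfrak{so}_{4r}$ | half-spin | $\varepsilon_1+\dots+\varepsilon_{2j}$ |
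| E | $\mathfrak e_7$ | $V_{\omega_7}$ | $0,\ \omega_1,\ \omega_6,\ 2\omega_7$ |

*Proof.* The adjoint module occurs in $A\cong\operatorname{End}_{\mathbb C}(X)$. Let $\psi$ be the highest root. If $(\lambda,\psi)\ge2$, a highest root vector has non-zero square on $X$. Ordinary multiplication of operators then embeds $\mathfrak g^{(2)}$ in $A$, contrary to Lemma 6.2. So $(\lambda,\psi)=1$.

Apart from those in the table, the self-dual modules with this property are of three kinds.

- The natural modules of the orthogonal and symplectic algebras, up to isomorphisms and automorphisms of $\mathfrak g$. Here $A$ has at most three summands.
- The modules of dimension $7$ for $\mathfrak g_2$ and $26$ for $\mathfrak f_4$. Here $A$ contains $V_\lambda$ and $V_{2\lambda}$.
- The modules $V_{\omega_k}$ of $\mathfrak{sp}_{2l}$ with $2\le k<l$. Here $A$ is the sum of the $V_{\omega_i+\omega_j}$ with $0\le j\le i$, $i\equiv j\pmod 2$, $i+j\le2k$ and $i-j\le2(l-k)$. So it contains $V_{\omega_2}$ and $V_{2\omega_2}$.

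For the last two kinds $\mathfrak g$ has no outer automorphisms, so $G$ acts on $A$ through its identity component. Lemma 6.2 excludes them. ∎

## 7 Distance-Regular Graphs

It remains to exclude the five cases of Corollary 6.3, with $r\ge3$. Number the summands $U_j$ as in the table.

Applying $\Theta$ to a product of Schur idempotents, we see that $A_l$ can occur in $A_iA_j$ only if $U_l$ occurs in $U_i\otimes U_j$. If $|j-l|\ge2$, the difference of the highest weights of $U_j$ and $U_l$ is not a weight of $U_1$, so $U_l$ does not occur in $U_1\otimes U_j$. The graph of $A_1$ is connected, by primitivity. It is therefore distance regular, with distance matrices $A_j$. We use the usual parameters $k=k_1$, $k_2$, $a_1$, $b_1$ and $c_2=kb_1/k_2$. By (7), $k_j=\dim_qU_j$.

Let $p=q^{1/2}$ in cases B and C, and $p=q$ otherwise. Put
$$[m]=\frac{p^m-p^{-m}}{p-p^{-1}},\qquad\{m\}=p^m+p^{-m},\qquad h=\{2\}.$$
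The braiding acts on a summand $V_\mu$ of $A$ as a constant times $\pm q^{(\mu,\mu+2\rho)/2}$. The sign depends on whether $V_\mu$ lies in the symmetric or the exterior square. So
$$x:=w_1/w_0=\pm p^{e},\qquad y:=w_2/w_1=\pm p^{e'},$$
where in cases A to E the pair $(e,e')$ is, respectively,
$$(2r,2r-2),\quad(2r,2r-2),\quad(2r+2,2r),\quad(4r-2,4r-6),\quad(18,10).$$
Outside case B both signs are negative. The formulas below are unchanged when $p$ is inverted, so we take $p>1$.

**7.1 Lemma.** *The number $p$ is an algebraic unit, and $h$ is an integer with $h\ge3$.*

*Proof.* The integer $k$ is a symmetric Laurent polynomial in $p$, with integer coefficients and leading coefficient one. So $p$ is a unit.

If $j\ge2$, the weights of $U_j$ include all non-zero weights of $U_1$, together with a further Weyl orbit that is closed under negation and larger than the rank. The trace formula in (6) gives $k_j>k$. Hence $E_1$ is the only primitive idempotent of rank $k$, and so it is rational. Each $A_j$ is a rational polynomial in $A_1$, and $\Theta(A_1)=nE_1$. So every $\Theta(A_j)$ is rational.

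It follows that $\Theta_{\gamma(W)}=\Theta_W$ for each automorphism $\gamma$ of $\mathbb C$. By Lemma 2.2, $\gamma$ fixes both $x$ and $y$ or inverts both. Since $\gcd(e,e')=2$, it fixes or inverts $p^2$. So $h$ is a rational algebraic integer, and it is greater than two. ∎

Write $\Theta(A_1)=\sum\eta_jA_j$. Following Curtin and Nomura [5], take adjacent vertices $a$ and $b$, and evaluate the equations $A_1Y_{a,b}=\eta_1Y_{a,b}$ and $A_1Y_{b,a}=\eta_1Y_{b,a}$ at $a$. This gives
$$x+a_1+b_1/y=\eta_1/x,\qquad 1/x+a_1+b_1y=\eta_1x.\tag{8}$$
Eliminating $\eta_1$ and using $a_1=k-1-b_1$, we find outside case B that
$$b_1=\frac{[e]\,(k-1-\{e\})}{\{e'/2\}\,[e-e'/2]}.$$
In case B we have $b_1=k-1$, because $U_1$ does not occur in $U_1\otimes U_1$. With (6), we obtain the following values.

$$
\begin{array}{c|ccc}
 & k & k_2 & b_1\\ \hline
\text{A} & [2r-1][2r+1] & \dfrac{[2r]^2[2r+1][2r-3]}{[2]^2} & \dfrac{[2r][r-1]\{r\}^2}{\{r-1\}}\\[3mm]
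\text{B} & \dfrac{[2r+1]\{2r-1\}}{[2]} & \dfrac{[4r][2r+1]\{2r-3\}}{[2][4]} & \dfrac{[4r]}{[2]}\\[3mm]
\text{C} & \dfrac{[r][2r+1]\{r+2\}}{[2]} & \dfrac{[r-1][r][2r-1][2r+3]\{r+1\}\{r+2\}}{[2]^2[3]} & \dfrac{[r-1][2r+2][2r+3]\{r+1\}}{[2][r+2]\{r\}}\\[3mm]
\text{D} & \dfrac{[2r][4r-1]\{2r-2\}}{[2]} & \dfrac{[2r][4r-1][4r-2][4r-3]\{2r-4\}}{[2][3][4]} & \dfrac{[4r-2][4r-3]\{2r-1\}}{[2]\{2r-3\}}\\[3mm]
\text{E} & \dfrac{[12][14][19]}{[4][6]} & \dfrac{[12][15][18][19]}{[2][4][5]} & \dfrac{[8][15][18]\{9\}}{[4][6]\{5\}}
\end{array}
$$

**7.2 Theorem.** *If $W$ is a real spin model that is not flat, and $\mathcal N_W$ is primitive, then $\dim\mathcal N_W\le3$.*

*Proof.* We use the integrality of $c_2$, and work in the ring $\mathbb Z[p,p^{-1}]$, whose elements are algebraic integers. We need the following elementary facts.

- The ideal generated by $[l]$ and $[m]$ is generated by $[\gcd(l,m)]$.
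- We have $\{m\}\equiv2p^m$ modulo $[m]$, and $\{m+j\}\equiv p^m(p^j-p^{-j})$ modulo $\{m\}$.
- If $m$ is odd, $[m]$ is a rational integer. In particular $[3]=h+1\ge4$.

*Case A.* Here
$$c_2=\frac{[2]^2[2r-1][r-1]\{r\}}{[2r-3][r]\{r-1\}}.$$
As $[2r-3]$ is coprime to $[2]$, $[2r-1]$ and $[r-1]$, it divides $\{r\}$. So it divides $[2r]$, and hence $[3]$. Thus $r=3$, and $[3]$ divides $\{3\}$. Then $[3]$ divides $2$, which is impossible.

*Case B.* Here
$$c_2=\frac{\{2\}\{2r-1\}}{\{2r-3\}},$$
so $\{2r-3\}$ divides $p^4-p^{-4}$. The squares of these two numbers are positive integers, and comparing sizes gives $r=3$. Then $c_2=h(h^2-h-1)/(h-1)$, which is not an integer.

*Case C.* Here
$$c_2=\frac{[3][2r+1][2r+2]}{[2r-1][r+2]\{r\}}.$$
So $[2r-1]$ divides $[3][2r+2]$, and hence $[3]^2$. But $[5]$ is coprime to $[3]$, while for $r\ge4$
$$[2r-1]\ge[7]=h^3+h^2-2h-1>(h+1)^2.$$

*Case E.* Here
$$c_2=\frac{[2][5][8][14]\{9\}}{[4][6]^2\{5\}}.$$
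So $[3]$ divides $\{9\}$. Since it also divides $[9]$, it divides $2$, which is impossible.

*Case D.* Here
$$c_2=\frac{[3]\{2\}\{2r-1\}\{2r-2\}}{\{2r-3\}\{2r-4\}}.$$
So $\{2r-3\}$ divides $(p^3-p^{-3})(p^4-p^{-4})$, which is less than $p^7$. Comparing sizes as before, we get $r\le4$. After cancelling $\{1\}$, we see that $\{2r-3\}/\{1\}$ divides $h(h+1)(h-2)$. If $r=4$ the divisor is $h^2-h-1$, which is coprime to this product. If $r=3$ the divisor is $h-1$, which forces $h=3$.

One parameter set remains, with
$$k=11144,\qquad a_1=693,\qquad b_1=10450.$$
From (8) we get $\eta_1=1519$. The equation $A_1E_1=\eta_1E_1$ gives $k+a_1\eta_1+b_1\eta_2=\eta_1^2$, and so $\eta_2=119$.

Let $a$ and $b$ be at distance two, with a common neighbour $u$. Let $m$ be the number of neighbours of $u$ that are adjacent to $a$ and at distance two from $b$. We get the same number on exchanging $a$ and $b$, since both counts equal $a_1$ minus the number of common neighbours of $a$, $b$ and $u$. Evaluating $A_1Y_{a,b}=\eta_2Y_{a,b}$ at $u$ yields
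$$\eta_2=k-2+xy+(xy)^{-1}+m\,(y+y^{-1}-2).$$
Here $xy+(xy)^{-1}=\{16\}=2207$ and $y+y^{-1}=-\{6\}=-18$. Hence $m=1323/2$, which is not an integer. ∎

Theorem 1.1 now follows from Corollary 2.3, Corollary 4.4 and Theorem 7.2.

We close with what is left open. We do not know whether case (d) contains a model outside (c). We have not determined which strongly regular graphs occur in (b); this is Jaeger's problem from [15]. Finally, Theorem 1.1 does not cover imprimitive models, such as those built from Hadamard matrices in [14].

## References

1. E. Bannai, F. Jaeger and A. Sali. Classification of small spin models. *Kyushu J. Math.* 48 (1994).
2. P. Boalch. Stokes matrices and Poisson Lie groups. arXiv:math/0011062.
3. A. Chan and C. Godsil. Type-II matrices and combinatorial structures. arXiv:0707.1836.
4. A. Chan and A. Munemasa. Hamming graphs in Nomura algebras. arXiv:1010.1197.
5. B. Curtin and K. Nomura. Some formulas for spin models on distance-regular graphs. *J. Combin. Theory Ser. B* 75 (1999).
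6. P. Deligne. *Équations différentielles à points singuliers réguliers*. Lecture Notes in Math. 163, Springer, 1970.
7. S. Doplicher and J. E. Roberts. A new duality theory for compact groups. *Invent. Math.* 98 (1989).
8. V. G. Drinfeld. On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. *Leningrad Math. J.* 2 (1991).
9. V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik. On braided fusion categories I. *Selecta Math.* 16 (2010).
10. Y. Egawa. Characterization of $H(n,q)$ by the parameters. *J. Combin. Theory Ser. A* 31 (1981).
11. H. Esnault and E. Viehweg. Logarithmic de Rham complexes and vanishing theorems. *Invent. Math.* 86 (1986).
12. P. Etingof and D. Penneys. Rigidity of non-negligible objects of moderate growth in braided categories. arXiv:2412.17681.
13. R. Hosoya and H. Suzuki. Type II matrices and their Bose–Mesner algebras. *J. Algebraic Combin.* 17 (2003).
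14. T. Ikuta and A. Munemasa. Spin models constructed from Hadamard matrices. arXiv:1011.0315.
15. F. Jaeger. Strongly regular graphs and spin models for the Kauffman polynomial. *Geom. Dedicata* 44 (1992).
16. F. Jaeger, M. Matsumoto and K. Nomura. Bose–Mesner algebras related to type II matrices and spin models. *J. Algebraic Combin.* 8 (1998).
17. V. F. R. Jones. On knot invariants related to some statistical mechanical models. *Pacific J. Math.* 137 (1989).
18. V. F. R. Jones. Planar algebras, I. arXiv:math/9909027.
19. G. Kuperberg. Jaeger's Higman–Sims state model and the $B_2$ spider. *J. Algebra* 195 (1997).
20. R. Longo and J. E. Roberts. A theory of dimension. *K-Theory* 11 (1997).
21. M. Müger. Abstract duality theory for symmetric tensor $*$-categories. Appendix to H. Halvorson, *Algebraic quantum field theory*, arXiv:math-ph/0602036.
22. S. Naik and T. Stanford. A move on diagrams that generates S-equivalence of knots. arXiv:math/9911005.
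23. S. Neshveyev and L. Tuset. Notes on the Kazhdan–Lusztig theorem on equivalence of the Drinfeld category and the category of $U_q\mathfrak g$-modules. *Algebr. Represent. Theory* 14 (2011).
24. K. Nomura. Spin models on bipartite distance-regular graphs. *J. Combin. Theory Ser. B* 64 (1995).
25. C. Vafa. Toward classification of conformal theories. *Phys. Lett. B* 206 (1988).
26. X. Zhou. The Riemann–Hilbert problem and inverse scattering. *SIAM J. Math. Anal.* 20 (1989).
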